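\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Temperature-driven instabilities in the non-Markovian Gross-Pitaevskii equation for the exciton-polariton condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, the loss of order on heating in the non-Markovian Gross-Pitaevskii model of an exciton-polariton condensate, known so far from simulations, is treated analytically. For uniform incoherent pumping we find an oscillatory instability caused jointly by memory and the reservoir blueshift. For strong pumping and the Hartree-Fock blueshift, we prove that it sets in at a memory time between 0.88 and 1.28 photon lifetimes. Further heating restores stability, which is then lost again through a modulational instability whose onset is obtained in closed form. The stability statements cover all wave numbers. For the full nonlinear stochastic equations with any pump profile, we prove that above an explicit temperature the density stays at the noise level.
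\end{abstract}

\maketitle

\section{Introduction}

A quantum system coupled to a spectrally narrow environment retains a memory of its past, and its evolution equation is nonlocal in time \cite{DeVega}. An exciton-polariton condensate fed by a cold exciton reservoir is such a system. Its memory kernel was derived for a single mode in \cite{EL18} and approximated by an exponential in \cite{PLA20}.

Alliluev \textit{et al.} \cite{PLA22,Source} extended this description to a spatially distributed condensate. Their simulations show that the ordered state gives way to a disordered one as the temperature rises and the memory shortens. Later numerical work examined spatial coherence \cite{Bull24}, condensate lattices \cite{PLA26} and the size of the pump spot \cite{Spot26}. A Berezinskii-Kosterlitz-Thouless scenario \cite{Source} and the modulational instability \cite{PLA26} have been suggested as causes of the transition. We are not aware of an analytical criterion for it.

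The existing analytical results each omit one ingredient of the model. Phase diagrams and fluctuations with memory were found for a single mode \cite{Quantum23,Stoch24}. Excitation spectra with frequency-dependent gain were obtained without a dynamical reservoir \cite{WC10,Lebreuilly}. The reservoir-induced modulational instability is well understood without memory \cite{WC07,Smirnov,Bobrovska}. Here we keep the spatial dynamics, the reservoir and the memory together. Their combination produces an oscillatory instability at strong pumping, where the Markovian theory predicts stability.

The plan of the paper is the following. Section~\ref{sec:eq} presents the model and the dispersion equation of its uniform state. Section~\ref{sec:an} locates the transitions, mostly in order of increasing temperature. The Conclusion compares them with the simulations and states what remains open.

\section{Evolution equations}
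\label{sec:eq}

With $\hbar=1$ and no coherent pump, the model of \cite{Source} reads
\begin{align}
\partial_t\psi&=-i(\hat H_1+\alpha|\psi|^2+a\alpha\rho)\psi-\kappa\psi+\alpha^2\rho^2K*\psi+\alpha\rho\,\xi_{\rm ex}+\xi_{\rm cav},\label{psi}\\
\partial_t\rho&=\gamma[\rho_0(\mathbf r)-\rho]-2\,{\rm Re}\,[\psi^*(\alpha^2\rho^2K*\psi+\alpha\rho\,\xi_{\rm ex})].\label{rho}
\end{align}
Here $\hat H_1$ is the Hermitian single-particle Hamiltonian, $\rho$ is the reservoir density, $\gamma$ is its decay rate, and $\gamma\rho_0\ge0$ is the pump. The field decays at the rate $\kappa=1/(2\tau_{\rm cav})$. The ratio of the condensate-reservoir interaction constant to the condensate one is $a$, with Hartree-Fock value $a=2$. The Gaussian noises are defined on a finite grid. Their correlators at each site are $Q_{\rm cav}\delta(t-t')$ and $Q_{\rm ex}K(|t-t'|)$.

The memory term is $K*\psi=\int_0^tK(t-t')\psi(t')dt'$. The kernel of \cite{EL18} and the approximation used in simulations are
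\begin{equation}
K(t)=\frac{e^{-\gamma_{\rm ex}t}}{1+(k_BTt)^2},\qquad K(t)=e^{-\Gamma t}.\label{K}
\end{equation}
The inverse memory time $\Gamma$ grows with temperature \cite{Source}. For the exponential kernel, heating therefore means increasing $\Gamma$.

Consider a uniform pump without noise, and let $\hat H_1=-\nabla^2/2m^*$. Define the gain $G$ and the frequency pulling $\sigma$ by
\[
G(\omega)+i\sigma(\omega)=\alpha^2\rho^2\int_0^\infty K(t)e^{i\omega t}dt .
\]
The long-time solution $\psi=\sqrt n\,e^{-i\mu t}$, with $U=\alpha n$, satisfies
\begin{equation}
G(\mu)=\kappa,\qquad \mu=U+a\alpha\rho-\sigma(\mu),\qquad \gamma\rho_0=\gamma\rho+2\kappa n.\label{ss}
\end{equation}
We multiply $\psi$ by $1+u+iv$ and $\rho$ by $1+r$, and take $u,v,r\propto e^{st}\cos\mathbf{qr}$. With $\varepsilon=q^2/2m^*$, linearization gives
\begin{equation}
\begin{aligned}
(s-A)u-(\varepsilon-B)v&=2\kappa r,\\
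(s-A)v+(\varepsilon+2U-B)u&=-2Mr/\nu,\\
(s+j)r&=-\nu[(2\kappa+A)u-Bv],
\end{aligned}
\end{equation}
where
\begin{gather*}
\nu=2n/\rho,\qquad k=\kappa\nu,\qquad j=\gamma+2k,\qquad M=\nu[a\alpha\rho/2-\sigma(\mu)],\\
A\pm iB=\alpha^2\rho^2\int_0^\infty K(t)e^{\pm i\mu t}(e^{-st}-1)dt .
\end{gather*}
The determinant of this system is
\begin{equation}
\begin{aligned}
\mathcal D(s)={}&(s+j)[(s-A)^2+(\varepsilon-B)(\varepsilon+2U-B)]+2M[(s+2\kappa)B-\varepsilon(2\kappa+A)]\\
&+2k[(s-A)(2\kappa+A)+B(\varepsilon+2U-B)].
\end{aligned}\label{det}
\end{equation}

For the exponential kernel we measure frequencies in units of $\Gamma$ and write
\[
x=\mu/\Gamma,\quad X=1+x^2,\quad \lambda=x/\sqrt X,\quad y=\sqrt\kappa,\quad b=1+\kappa,\quad d=1-\kappa .
\]
Equations (\ref{ss}) give $\alpha\rho=y\sqrt X$, $\sigma(\mu)=\kappa x$ and
\begin{equation}
U=\sqrt X(b\lambda-ay),\quad k=2y(b\lambda-ay),\quad M=U(a-2y\lambda),\quad
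\alpha\rho_0=\sqrt X\Big[y+\frac{2\kappa}{\gamma}(b\lambda-ay)\Big].\label{branch}
\end{equation}
A condensate requires $\lambda>\lambda_0=ay/b$. In that range $\rho_0$ increases with $\lambda$. Hence, if $\lambda_0<1$, there is exactly one uniform condensate, up to phase, for $\alpha^2\rho_0^2>\kappa/(1-\lambda_0^2)$. Moreover, $x\to\infty$ as $\rho_0\to\infty$.

With $D=(s+1)^2+x^2$ one has $DA=-\kappa s(s+2-X)$ and $DB=-\kappa xs(s+2)$. We insert these into (\ref{det}) and use the identities
\[
D(A^2+B^2)=\kappa^2Xs^2,\qquad D(2\kappa+A)=\kappa(s+2)(s+X),\qquad 2\kappa M=k(dx-U).
\]
The result is the monic quintic $\chi=D\mathcal D$,
\begin{equation}
\chi(s)=(s+j)\big[s(s+2)(s^2+2\kappa s+Y)+X(d^2s^2+E)\big]-2\kappa(s+2)\big[(Mx-k)s^2+zs+MX\varepsilon\big],\label{chi}
\end{equation}
where
\[
\zeta=\varepsilon+U,\qquad E=\varepsilon(\varepsilon+2U),\qquad Y=E+2\kappa x\zeta,\qquad z=M\varepsilon+k(x\zeta-b).
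\]
We call the condensate \emph{stable} if, for every $\varepsilon\ge0$, all roots have ${\rm Re}\,s<0$, except the simple phase mode $s=0$ at $\varepsilon=0$. A \emph{neutral oscillation} is a root $s=i\omega$ with $w=\omega^2>0$.

\section{Analytical treatment}
\label{sec:an}

\subsection{Modulational instability}

\textbf{Result 1.} \textit{For either kernel, the condensate is unstable in the band $0<\varepsilon<\varepsilon_c=4\kappa M/j-2U$. For the exponential kernel this band is empty exactly when}
\begin{equation}
\lambda\ge\lambda_1=\frac{6a\kappa-\gamma}{4y(1+2\kappa)}.\label{crit}
\end{equation}
\textit{If there is no neutral oscillation at any $\varepsilon\ge0$, then (\ref{crit}) is necessary and sufficient for stability.}

Indeed, $\mathcal D(0)=j\varepsilon(\varepsilon-\varepsilon_c)$, while $\mathcal D\to+\infty$ as $s\to+\infty$. So there is a positive root inside the band. Substituting (\ref{branch}) into $\varepsilon_c\le0$ gives (\ref{crit}).

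For sufficiency, let $\varepsilon\to\infty$. Three roots tend to the zeros $-j$ and $-1\pm ix$ of the coefficient of $\varepsilon^2$ in $\chi$. The sum and the product of all roots then show that the other two form a conjugate pair with ${\rm Re}\,s\to-\kappa$. As $\varepsilon$ decreases, a root can leave the left half-plane only through $s=0$, and (\ref{crit}) forbids this for $\varepsilon>0$. At $\varepsilon=0$ the zero root is simple, because $\chi'(0)=4\kappa[(j-k)xU+bk]>0$.

The band occurs at some pump power only if $\lambda_1>\lambda_0$. In physical units this condition is
\begin{equation}
\gamma<2a\kappa\,\frac{\Gamma-\kappa}{\Gamma+\kappa}.
\end{equation}
Thus a sufficiently long memory removes the modulational instability of \cite{Smirnov,Bobrovska} at every pump power.

\subsection{Strong pumping}

The simulations \cite{Source,Spot26} use $\gamma=0.76\kappa$ and a peak value $\alpha\rho_0\approx350\kappa$. The following result concerns such strong pumps.

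\textbf{Result 2.} \textit{Let $a=2$ and fix $\kappa,\gamma,\Gamma$. For all sufficiently large $\rho_0$ the condensate is
(i) stable if $\kappa<\Gamma\le25\kappa/16$ and $0.6\kappa<\gamma\le\Gamma$;
(ii) unstable to oscillations, with a growth rate proportional to $\mu$, if $\Gamma\ge9\kappa/4$.}

Write $\chi(i\omega)=\chi_e+i\omega\chi_o$, with
\[
\chi_o=w^2-c_2w+c_4,\qquad \chi_e=c_1w^2-c_3w+c_5,\qquad c_1=2b+j .
\]
In this subsection only, we measure $\varepsilon,U,M$ in units of $x$ and $w$ in units of $x^2$, and let $x\to\infty$. With $\beta=1-y$, Eq.~(\ref{branch}) gives $U=\beta^2$, $M=2\beta^3$ and $k=2yU$. From (\ref{chi}),
\begin{align*}
c_2/x^2&\to\hat c_2=E+2\kappa\zeta+d^2-2\kappa M, & c_4/x^4&\to E-2\kappa M\varepsilon,\\
c_3/x^2&\to(2+j)(E+2\kappa\zeta)+jd^2-2\kappa(M\varepsilon+k\zeta+2M), & c_5/x^4&\to jE-4\kappa M\varepsilon .
\end{align*}
Introduce
\[
V=U-\kappa M,\quad P=w-\varepsilon-V,\quad Q=\zeta-d,\quad e=\zeta-2\kappa U,\quad g=\kappa M(2-j).
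\]
Then $\chi_o/x^4\to f$ and $\chi_e/x^4\to jf+2L$, where
\begin{align}
f(w)&=P^2-wQ^2+wU^2-V^2,\label{f}\\
L(w)&=(w-\varepsilon)(bw+g)-wC,\\
C&=Q\zeta+U(2y-\kappa k-2\kappa\varepsilon)=bV+Qe-cU^2,\qquad c=1+2\kappa(2y-1).\label{C}
\end{align}

\textit{Proof of (ii).} Here $1/3\le\beta<1$. We have $\chi(xs)/x^5\to sf(-s^2)$. It therefore suffices to find an $\varepsilon>0$ at which the roots of $f$ are not real.

For $\beta\le0.7$ take $\varepsilon=2y\beta$, so that $Q=0$. Then
\[
\frac{\min_wf}{\kappa U^2}=4\beta-1-2\beta^3-4\kappa\beta^2-\frac{\beta^4}{4\kappa}\ \ge\ 4\beta-\frac54-2\beta^3-\frac{\beta^4}{4(1-\beta)^2}.
\]
The last expression is concave in $\beta$ and is positive at $\beta=1/3$ and $\beta=0.7$.

For $\beta\ge0.7$ take $\varepsilon=\sqrt{1+V^2}-V$, so that $f(0)=1$. Then
\[
0<\hat c_2=2+2\kappa[U+\kappa/2-(1+M)(1-\varepsilon)],
\]
and we need the bracket to be negative. In this range $V\ge0.874U$, $\kappa/2\le0.092U$, and
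\[
1-\varepsilon=\frac{2V}{1+V+\sqrt{1+V^2}}\ge\frac{2V}{2+\sqrt2\,U}.
\]
It remains to check that $1.748(1+2\beta^3)>1.092(2+\sqrt2\beta^2)$. This holds at $\beta=0.7$, and the difference of the two sides increases with $\beta$.

\textit{Proof of (i).} Now $0<\beta\le1/5$, which gives
\[
b\ge1.64,\quad U\le0.04,\quad 9U\le d\le0.36,\quad 0.744U\le V\le U,\quad 0<g\le4\beta U,\quad c\le3 .
\]
Equation (\ref{C}) gives $C|_{\varepsilon=0}>1.1U>g$ and $C\ge-d\varepsilon$. Thus $L$ has one root $w_L>0$ and one root $w'\le0$. At $w=w_L$,
\begin{equation}
w-\varepsilon=\theta C/b\quad(0<\theta<1),\qquad bP=Qe-cU^2-g(w-\varepsilon)/w .\label{root}
\end{equation}
We show that $f(w_L)<0$ for all $\varepsilon\ge0$.

Let $|Q|\le2U$. Then $1.2\beta\le\varepsilon\le0.4$ and $0<e\le\varepsilon$, so $|C-bV|\le0.92U$. Hence $0<C/b\le1.57U$ and $\varepsilon<w<0.463$. Equation (\ref{root}) gives $b|P|\le\varepsilon|Q|+0.34U$, and so $P^2\le0.3\varepsilon Q^2+0.086U^2$. Since $V^2-wU^2>0.09U^2$, we obtain $f<0$.

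Let $|Q|>2U$, and suppose that $f\ge0$. Then
\begin{equation}
P^2\ge\tfrac34wQ^2+V^2,\label{far}
\end{equation}
which leaves two cases.
\begin{itemize}
\item $P>V$. Then $bP<Qe$. Negative $Q$ and $e$ would give $bP<dU<bV$, so $Q>0$ and $0<e\le\varepsilon\le Q+d$. Hence $P^2\le PQ(Q+d)/b\le Q^2(P/b+d\varepsilon/b^2)$. Since $w>P+\varepsilon$, this contradicts (\ref{far}).
\item $P<-V$. Then $C<0$, which forces $Qe<0$. As $e<0$ implies $Q<0$, we have $Q<0<e\le\varepsilon<d$. By (\ref{root}), $b|P|\le\varepsilon|Q|+3U^2$ and $w\ge\varepsilon(1-d/b)\ge0.78\varepsilon$. Hence $P^2\le0.27\varepsilon Q^2+0.011U^2$, again contradicting (\ref{far}).
\end{itemize}

We now return to finite $x$. A neutral oscillation requires the resultant $\mathcal R(\varepsilon)$ of $\chi_o$ and $\chi_e$ to vanish. This is a polynomial of degree six in $\varepsilon$. After rescaling, $\mathcal R/x^8$ tends coefficient by coefficient to $4b^2f(w_L)f(w')$, whose leading term is $-4\kappa\varepsilon^6$. Since $\hat c_2>0$, we have $f(w')\ge f(0)=\varepsilon(\varepsilon+2V)$. The limit polynomial vanishes at $\varepsilon=0$, and its quotient by $\varepsilon$ is therefore negative on $[0,\infty)$. It follows that $\mathcal R(\varepsilon)\le\mathcal R(0)$ for all $\varepsilon\ge0$ once $x$ is large.

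At $\varepsilon=0$,
\[
\mathcal R(0)=c_4[c_1^2c_4-c_3(c_1c_2-c_3)],\qquad 0<c_4=\chi'(0)=O(x^2).
\]
Also $c_3/x^2\to j\hat c_2+2bw_L>0$ and $(c_1c_2-c_3)/x^2\to2b(\hat c_2-w_L)$. The last limit is positive because $f(w_L)=w_L(w_L-\hat c_2)<0$. Thus $\mathcal R(0)<0$, and there are no neutral oscillations.

Finally, $\lambda_1<1$ is equivalent to $\gamma/\kappa>4(3-2y-1/y)$, and the right side is at most $0.6$ for $0.8\le y<1$. Since $\lambda\to1$, Result 1 completes the proof.

\subsection{Moderate blueshift}

At a fixed pump, sufficient heating makes $\mu/\Gamma$ small. In that regime the stability problem has a closed-form answer.

\textbf{Result 3.} \textit{Let $1\le a\le2$, $\kappa,\gamma\le\Gamma/5$ and $\mu\le\Gamma/\sqrt3$. Then (\ref{crit}) is necessary and sufficient for stability.}

Suppose there is a neutral oscillation. Divide $\chi(i\omega)=0$ by $(i\omega+j)(i\omega+2)$, and put
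\[
S=(w+4)/X-1,\qquad Z=MX\varepsilon-(Mx-k)w .
\]
The real part is
\begin{equation}
E-d^2w=\kappa(S+1)\Big[w+\frac{jZ+wz}{w+j^2}\Big].\label{re}
\end{equation}
Eliminating $E$ from the imaginary part with (\ref{re}) gives
\begin{equation}
N\equiv(w+j^2)[2x\zeta+w(S-2+\kappa)]+Z(2+jS)+z(wS-2j)=0.\label{N}
\end{equation}
For $M\ge0$ we have $jZ+wz\ge-ww_0$, where $w_0=jMx+bk$. Equation (\ref{re}) then implies
\begin{equation}
w-E\le\kappa\Big[\frac{(S+1)w_0w}{w+j^2}-(S-1)w\Big].\label{wE}
\end{equation}
We show that this forces $N>0$.

Since $\lambda\le1/2$, Eq.~(\ref{branch}) gives
\[
U\le x(b-2ay)\le x,\qquad 0<M\le2U,\qquad k\le y(1-y)^2\le4/27 .
\]
Hence $2k\le j<1/2$, $2\le S\le w+3$ and $w_0\le j(7b/6-4ay/3)\le0.7$. The right side of (\ref{wE}) is at most $(\kappa/X)[4w_0-w(w+4-2X-w_0)]$. Therefore
\[
w\le E+\delta,\qquad \delta=4\kappa w_0/X\le0.56 .
\]
Expanding (\ref{N}) and dropping nonnegative terms, we get
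\begin{equation}
N\ge[w^2(S-2+\kappa)-kw(bS-2)]+2bkj+[2XM\varepsilon-w\Theta],\qquad \Theta=2x(M-\zeta)+MS(jx-\varepsilon).\label{Nlow}
\end{equation}
The first bracket is at least $(S-2+\kappa)w(w-2k)$. This is negative only for $w<2k$, where $S-2+\kappa<3/2$. So the first bracket is at least $-3k^2/2\ge-3kj/4$.

The second bracket is nonnegative unless $\Theta>0$. From $M\le2U$ we have
\[
\Theta\le M[x(1-\varepsilon/U)+S(x/2-\varepsilon)].
\]
So $\Theta>0$ forces $\varepsilon<x$, and then $E<1$, $S<4.6$ and $\Theta\le3.3Mx$. Note that $(\varepsilon+2U)(1-\varepsilon/U)\le2x$ and $(\varepsilon+2U)(x/2-\varepsilon)\le x^2$. These give $\Theta E\le M\varepsilon x^2(2+S)\le2XM\varepsilon$, so the second bracket is at least $-\Theta\delta$. Using $\kappa Mx/X\le ayk\lambda/2\le ayk/4$, we find
\[
\Theta\delta\le3.3\,kj\,ay\Big(\frac{7b}6-\frac{4ay}3\Big)\le3.3\cdot\frac{49b^2}{192}\,kj<1.02\,bkj .
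\]
Thus $N\ge kj(0.98b-0.75)>0$, contradicting (\ref{N}). Result 1 completes the proof.

The modulational boundary follows on putting $\lambda=\lambda_1$ in the last of Eqs.~(\ref{branch}). It is exact throughout the domain of Result 3.

\subsection{Recovery of stability}

Results 2 and 3 show that the oscillatory instability must end on further heating. Its end point can be found for $\kappa,\gamma\ll\Gamma$. For $\ell\ge1$ define
\begin{align*}
F_0&=\frac{2a}{\ell+1},\qquad F_1=\ell^2+2\ell-1+\frac{a(\ell-1)(3\ell+1)}{\ell+1},\\
F_2&=\ell^4-5\ell^2+2\ell+4+a\Big[(\ell-1)(\ell^2-2)-\frac{2\ell}{\ell+1}\Big],
\end{align*}
and
\begin{equation}
x_c^2=\min_{\ell:\,F_2<0}\frac{F_1+\sqrt{F_1^2-4F_0F_2}}{-2F_2}.\label{xc}
\end{equation}
Since $F_2(\sqrt2)=2(\sqrt2-1)(1-\sqrt2a)$, the value $x_c$ is finite for $a>1/\sqrt2$. Evaluating (\ref{xc}) gives $x_c\approx1.87$ for $a=2$ (at $\ell\approx1.28$) and $x_c\approx3.7$ for $a=1$ (at $\ell\approx1.39$).

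\textbf{Result 4.} \textit{Let $1\le a\le2$. For any $x_0<x_c$ and sufficiently small $\kappa/\Gamma$ and $\gamma/\Gamma$, condition (\ref{crit}) is necessary and sufficient for stability at all $x\le x_0$. For any fixed $x>x_c$ and sufficiently small $\kappa/\Gamma$ and $\gamma/\Gamma$, the condensate is unstable to oscillations.}

We first treat either kernel in (\ref{K}). Let $\kappa,\gamma\to0$ at fixed $\mu$ and $\varepsilon>0$. Then $A,B=O(\kappa)$, $j,k\to0$, $U\to\mu$ and $M\to a\mu$. By (\ref{det}), the simple root $s=-i\omega$, with $\omega^2=E$, is shifted by
\[
A+(\zeta-M)B/s+M\varepsilon(2\kappa+A)/s^2+o(\kappa).
\]
With $G_\pm=G(\mu\pm\omega)$, the growth rate is therefore
\begin{equation}
{\rm Re}\,s=\frac{G_++G_-}2-\kappa-\frac{\zeta-a\mu}{2\omega}(G_--G_+)-\frac{a\mu}{\zeta+\mu}\Big(\frac{G_++G_-}2+\kappa\Big)+o(\kappa).\label{growth}
\end{equation}
For the exponential kernel, $G_\pm=\kappa X/[1+(x\pm\omega)^2]$. Putting $\zeta=\ell x$ and $w=x^2(\ell^2-1)$, we obtain
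\begin{equation}
{\rm Re}\,s=-\kappa\,\frac{F_0+F_1x^2+F_2x^4}{(X-w)^2+4w}+o(\kappa).\label{growth2}
\end{equation}
As $F_0,F_1>0$, the leading term is positive for some $\ell$ exactly when $x>x_c$. This proves the second statement.

For the first statement, Result 3 leaves only the range $1/\sqrt3\le x\le x_0$. Suppose neutral oscillations exist along a sequence $\kappa,\gamma\to0$. The function $N$ is linear in $\varepsilon$. Its slope is eventually positive, because $2X+wS$ is bounded away from zero. If $w\to\infty$, then $N\ge w^3/X-O(w^2)>0$.

If $w$ stays bounded, we use $w_0=O(j)$ and $\kappa/j=O(\sqrt\kappa)$. Then (\ref{wE}) gives $E\ge w-o(w)$. We evaluate $N$ at the smallest $\varepsilon$ allowed by this bound and drop the nonnegative terms $2x\zeta j(j-k)+2bkj$. With $w=x^2(\ell^2-1)$ the result is
\[
N\ge\frac wX(F_0+F_1x^2+F_2x^4)-o(w).
\]
For $x\le x_0$ the polynomial is bounded away from zero on bounded sets of $\ell\ge1$. So $N>0$, which is a contradiction, and Result 1 applies.

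Equation (\ref{growth}) also shows the mechanism. At $\omega=\mu$ the lower Bogoliubov sideband lies at the centre of the gain line, and to leading order
\begin{equation}
{\rm Re}\,s=\tfrac12(\sqrt2-1)(\sqrt2a-1)G(0)+\tfrac12(1+\sqrt2-\sqrt2a)G(2\mu)-[1+(\sqrt2-1)a]G(\mu).
\end{equation}
For $a=0$, gain on this sideband damps the wave. The sideband also depletes the reservoir, however, and for $a>1/\sqrt2$ the resulting blueshift modulation reverses the sign of the first term. For both kernels in (\ref{K}), $G(\mu)/G(0)\to0$ as $\mu\to\infty$. The instability is therefore not an artefact of the exponential approximation. As a finite-wavelength instability far above threshold, it resembles the multimode laser instability \cite{RN,GH}. Unlike that one, it requires the reservoir blueshift: the leading term of (\ref{growth2}) is negative for $a=0$.

\subsection{Extinction of the condensate}

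The last result concerns the full stochastic equations (\ref{psi}) and (\ref{rho}), in physical units. The Hamiltonian $\hat H_1$, the constant $a$ and the pump profile are arbitrary. Let $\rho_m=\max\rho_0$, and let $\bar n(t)$ be the average of $|\psi|^2$ over the grid, the noise and the time interval $[0,t]$.

\textbf{Result 5.} \textit{For either kernel, if $G_m\equiv\alpha^2\rho_m^2\int_0^\infty K\,dt<\kappa$, then for any initial state with $\rho\ge0$}
\begin{equation}
\limsup_{t\to\infty}\sqrt{\bar n(t)}\le\frac{\alpha\rho_m\sqrt{Q_{\rm ex}}}{\kappa-G_m}+\sqrt{\frac{Q_{\rm cav}}{2(\kappa-G_m)}}.\label{bound}
\end{equation}

Equation (\ref{rho}) preserves $\rho\ge0$. The exchange terms cancel in the grid sum of $|\psi|^2+\rho$, so solutions are global and this sum has a finite mean.

Define $\Phi(\rho)=(\rho-\rho_m)^2/\rho$ for $\rho>\rho_m$ and $\Phi=0$ otherwise. Then
\[
(\rho_0-\rho)\Phi'\le0,\qquad 0\le(1-\Phi')\rho^2\le\rho_m^2,\qquad 0\le(1-\Phi')\rho\le\rho_m .
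\]
Let brackets denote the grid and noise average. It\^o's formula gives
\[
\frac d{dt}\langle|\psi|^2+\Phi\rangle\le\big\langle-2\kappa|\psi|^2+2\alpha^2\rho_m^2|\psi|\,K*|\psi|+2\alpha\rho_m|\psi||\xi_{\rm ex}|\big\rangle+Q_{\rm cav}.
\]
We integrate over time, applying Young's convolution inequality to the second term and the Cauchy-Schwarz inequality to the third. This yields
\[
2(\kappa-G_m)\bar n\le2\alpha\rho_m\sqrt{Q_{\rm ex}\bar n}+Q_{\rm cav}+O(1/t),
\]
and (\ref{bound}) follows.

For the exponential kernel the condition is $\Gamma>\alpha^2\rho_m^2/\kappa$. It differs from the threshold of the uniform condensate only by the factor $1-\lambda_0^2$. It is therefore sharp for $a=0$, and asymptotically sharp for $\kappa/\Gamma\to0$.

\section{Conclusion}

We have located analytically the temperature-driven transitions of the non-Markovian model of \cite{Source}. Consider a strong uniform pump, $\alpha\rho_0\gg\kappa$, with $a=2$ and $0.6\kappa<\gamma\le\kappa$. Heating from $\Gamma$ slightly above $\kappa$ then passes through four boundaries:
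\begin{equation}
\frac{25}{16}\kappa\le\Gamma_1\le\frac94\kappa,\qquad
\Gamma_2\simeq\frac{\gamma\alpha\rho_0}{2\kappa x_c},\qquad
\Gamma_3\simeq\frac{\alpha^2\rho_0^2}{\kappa(1/2+a\kappa/\gamma)^2},\qquad
\Gamma_4\simeq\frac{\alpha^2\rho_0^2}{\kappa}.
\end{equation}
The oscillatory instability appears at $\Gamma_1$, and stability returns at $\Gamma_2$. The modulational instability appears at $\Gamma_3$, and the condensate disappears at $\Gamma_4$. The last three expressions are the leading terms of Eqs.~(\ref{branch}), (\ref{crit}) and (\ref{xc}) for $\kappa\ll\Gamma$. None of these transitions needs thermal unbinding of vortices.

For $\tau_{\rm cav}=3.8$~ps, the first transition corresponds to a memory time between about 3.4 and 4.9~ps. The simulations of \cite{Spot26} find a quiet condensate at 10~ps and strong fluctuations at 1~ps. This agreement is only suggestive. Those simulations, like the ones in \cite{Source}, use finite pump spots and do not list the value of $a$. We therefore do not claim to reproduce their transition temperatures.

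Each result holds in its stated parameter range. In particular, $\Gamma_1$ is bracketed rather than computed, and oscillatory stability for $\Gamma<\kappa$ has not been analysed. Outside these ranges the question reduces to the Routh-Hurwitz conditions for (\ref{chi}). Results 1--4 concern linear stability. They describe neither the nonlinear state that follows an instability nor the noise-induced decay of coherence at very large distances \cite{Altman}. These questions, and the extension of Result 2 to a finite spot, remain open.

\end{document}
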